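\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\mas}{m_{\rm as}}

\begin{document}

\title{On the asymptotics of Wiener-Hopf-plus-Hankel and Bessel determinants with Fisher-Hartwig symbols}
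\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Fisher-Hartwig formula for determinants of truncated Bessel operators of any order $\nu>-1$. For $\nu=\mp1/2$ these are the determinants $\det(W_R(a)\pm H_R(a))$ with even symbol. The symbol may have a zero or pole at the origin and finitely many further zeros, poles and jumps. The complex parameters are restricted only by integrability, and the regular factor need only be H\"older continuous with exponent greater than $1/2$. In particular, the asymptotics of Basor and Ehrhardt for $a(x)=(x^2/(1+x^2))^\beta$ hold for every complex $\beta$ apart from the poles, and a conjecture of Belitsky and Korchemsky on the constant term is true.
\end{abstract}

\section{Introduction}

Let $\nu>-1$ and $\varphi_x(t)=\sqrt{tx}\,J_\nu(tx)$. The truncated Bessel operator whose symbol is an even function $a$ on $\R$ acts on $L^2[0,R]$ by
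\[
B_R(a):\ g\mapsto g+\int_0^\infty (a(x)-1)\,\varphi_x\Big(\int_0^R g(t)\varphi_x(t)\,dt\Big)dx .
\]
We have $\|\varphi_x\|^2\le C_R(x/(1+x))^{2\nu+1}$. Thus $B_R(a)-I$ is of trace class whenever $a-1$ is integrable against this weight, and we put
\[
D_R(a)=\det B_R(a).
\]
For $\nu=\mp1/2$ the operator $B_R(a)-I$ has the kernel $k(t-t')\pm k(t+t')$, where $k$ is the Fourier transform of $a-1$. In other words, $B_R(a)=W_R(a)\pm H_R(a)$ is a truncated Wiener-Hopf-plus-Hankel operator.

Our aim is to find the asymptotics of $D_R(a)$ as $R\to\infty$ for general symbols of Fisher-Hartwig type. We first describe what is known.

For smooth nonvanishing symbols the asymptotics were found by Basor and Ehrhardt \cite{BE1}, and Gorbunov \cite{Go} added an exact formula for the remainder. In \cite{BE2}, the starting point of this paper, Basor and Ehrhardt considered $\nu=\mp1/2$ and
\[
v_\beta(x)=\Big(\frac{x^2}{1+x^2}\Big)^\beta .
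\]
They proved that
\begin{equation}\label{pure}
D_R(v_\beta)\sim e^{-\beta R}R^{\beta^2/2+\nu\beta}(2\pi)^{\beta/2}2^{-\beta^2-\nu\beta}\frac{G(1+\nu)}{G(1+\nu+\beta)}
\end{equation}
if $\nu=-1/2$ and $-1/2<\Re\beta<3/2$, or if $\nu=1/2$ and $-1<\Re\beta<1/2$. Here $G$ is the Barnes function. Belitsky and Korchemsky \cite{BK} conjectured the extension to arbitrary $\nu$ and to symbols with a smooth additional factor; see also \cite[Sect.~2]{BKT}. Step functions were treated in \cite{BEW} for $\nu=\mp1/2$. For general $\nu$, positive step functions were treated by Bothner, Its and Prokhorov \cite{BIP} and by Charlier \cite{Ch}.

For Wiener-Hopf determinants without a Hankel part, Basor and Widom \cite{BW} dealt with one pure singularity. Kozlowski \cite{Ko} dealt with several singularities and an analytic regular factor, when the jump parameters have real parts in $(-1/2,1/2)$. The discrete theory, including Toeplitz-plus-Hankel determinants and the Basor-Tracy conjecture \cite{BT} on competing representations of the symbol, is due in its general form to Deift, Its and Krasovsky \cite{DIK}.

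We now introduce our symbols. Fix $0=x_0<x_1<\dots<x_n$, put $x_{-j}=-x_j$ and $\jp{x}=(1+|x|^2)^{1/2}$, and let $\ell_\pm(z)=\log\frac{z}{z\pm i}$ (principal branch). We call a function $f$ \emph{admissible} if
\begin{equation}\label{f}
f(x)=V(x)+\sum_{j=-n}^n\big(\lambda_{-j}\,\ell_+(x-x_j)+\lambda_j\,\ell_-(x-x_j)\big),
\end{equation}
where $\lambda_j\in\C$, $V$ is even, and $\jp{x}^\tau V(x)$ is bounded and uniformly H\"older continuous with exponent $s$, for some $s>1/2$ and $\tau>1$. Such an $f$ is even and integrable. We write
\[
\lambda_0=\beta,\qquad \lambda_{\pm j}=\alpha_j\mp\gamma_j\quad(1\le j\le n).
\]
The symbol $a=e^f$ behaves like $|x|^{2\beta}$ at the origin and like $|x-x_j|^{2\alpha_j}e^{-i\pi\gamma_j\operatorname{sgn}(x-x_j)}$ at $x_j$. For $n=0$ and $V=0$ it equals $v_\beta$.

Adding $2\pi i$ times the indicator function of $(-x_j,x_j)$ to $f$ gives another admissible logarithm of $a$, in which $\gamma_j$ is replaced by $\gamma_j+1$ and $V$ is changed by a real-analytic function. Let $\cM$ be the set of admissible logarithms of $a$ with $|\Re\gamma_j|\le1/2$ for all $j$. It has $2^k$ elements, where $k$ is the number of $j$ with $\Re\gamma_j\in\frac12+\Z$. With $\hat f(t)=\frac1{2\pi}\int_\R f(x)e^{-itx}dx$ we define
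\begin{align}
\mathcal B(f)&=\frac{\Xi(\nu+\beta)}{\Xi(\nu)}\prod_{j=1}^n\frac{G(1+\alpha_j+\gamma_j)G(1+\alpha_j-\gamma_j)}{G(1+2\alpha_j)},
\qquad \Xi(\mu)=\frac{(2\pi)^{\mu/2}2^{-\mu^2}}{G(1+\mu)},\notag\\
A_R(f)&=\mathcal B(f)\exp\Big(R\hat f(0)+\int_0^\infty\Big(\frac t2\hat f(t)^2-\nu\hat f(t)\Big)e^{-t/(2R)}dt\Big).\label{AR}
\end{align}

\begin{theorem}\label{t.main}
Let $\nu>-1$, and let $a$ be the exponential of an admissible function with $\Re(\nu+\beta)>-1$ and $\Re\alpha_j>-1/2$. Then there is $\delta>0$ such that
\begin{equation}\label{main}
D_R(a)=\sum_{f\in\cM}A_R(f)\big(1+O(R^{-\delta})\big),\qquad R\to\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{t.cont}
Suppose in addition that $V$ is real-analytic near the origin. Then $D_R(a)$ extends, as a function of $\beta$, holomorphically to the set where $\nu+\beta\ne-1,-2,\dots$, and \eqref{main} holds at every point of this set.
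\end{theorem}

The main term can be evaluated explicitly. Put $V_+(z)=\int_0^\infty\hat V(t)e^{itz}dt$ for $\Im z\ge0$. Then
\begin{equation}\label{explicit}
A_R(f)=e^{R\hat f(0)}(2R)^{\Omega}\,\mathcal B(f)\,e^{S(f)}\big(1+O(R^{-\delta})\big),\qquad
\Omega=\frac{\beta^2}2+\nu\beta+\sum_{j=1}^n(\alpha_j^2-\gamma_j^2),
\end{equation}
where
\begin{align*}
S(f)={}&\frac12\int_0^\infty t\hat V(t)^2dt-\frac\nu2V(0)+\sum_j\lambda_j\big(V_+(x_j+i)-V_+(x_j)-\nu\ell_+(x_j)\big)\\
&+\frac12\sum_{j,k}\lambda_j\lambda_k\big(\ell_+(x_j+x_k+i)-\ell_+(x_j+x_k)\big).
\end{align*}
The sums run from $-n$ to $n$, and $\ell_+(0)$ is to be read as $0$. In particular, the terms in \eqref{main} are nonzero and have the same order of magnitude.

For $n=0$ and $V=0$ we obtain \eqref{pure} for all $\nu>-1$ and all complex $\beta$ with $\nu+\beta\ne-1,-2,\dots$. For $\nu=\mp1/2$ this is the range in which the discrete analogue is proved in \cite[Thm.~2.1]{BE2}. For $n=0$ and general $V$ we obtain
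\begin{multline*}
D_R(a)\sim e^{R\hat f(0)}\Big(\frac R2\Big)^{\beta^2/2+\nu\beta}(2\pi)^{\beta/2}e^{-\nu V(0)/2}\frac{G(1+\nu)}{G(1+\nu+\beta)}\\
\times\exp\Big(\frac12\int_0^\infty\Big(t\hat f(t)^2-\beta^2\frac{1-e^{-t}}t\Big)dt\Big).
\end{multline*}
This is the formula conjectured in \cite{BK}, in the form given in \cite[(1.7), (2.17), (2.22)]{BKT} with $R=2g$. When $\cM$ has several elements, \eqref{main} is the analogue of the Basor-Tracy formula.

The conditions on $\beta$ and $\alpha_j$ in Theorem~\ref{t.main} are exactly the integrability conditions stated at the outset. The bound $s>1/2$ is also the natural one, because the integral in $S(f)$ can diverge when $s=1/2$. We do not optimize $\delta$, and we do not address the higher-order corrections predicted in \cite{BK}.

Our method differs from that of \cite{BE2}. We describe the inverse of $B_R(a)$ by a Riemann-Hilbert problem, as in the theory of integrable operators \cite{IIKS} and in \cite{Ko}. We solve it by the $\db$ steepest descent method of McLaughlin and Miller \cite{MM}, with confluent hypergeometric local solutions as in \cite{DIK}. The low regularity is handled by a weighted $L^2$ estimate for the Beurling transform. This analysis is needed only for $|\Re\gamma_j|\le1/4$, because all other cases follow from an exact identity of Christoffel-Uvarov type. The idea of reaching the Basor-Tracy case by shifting parameters comes from \cite{DIK}.

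The paper is organized as follows. Section~2 treats the model for a single singularity, which produces the Barnes functions. In Sections 3.1 and 3.2 we collect some tools and express the logarithmic derivative of $D_R(a)$ through a certain matrix function. We construct this function in Section 3.3 and settle the case of small jumps in Section 3.4. Section 3.5 contains the exact identity, and Section 3.6 completes the proofs.

Finally, we mention where these determinants occur. They are the expectations of multiplicative functionals of the Bessel point process, which describes the hard edge of random matrix ensembles \cite{Ch,Go}. With a singularity at the origin they also represent several observables in superconformal gauge theories \cite{BK,BKT}.

\section{The asymptotics in the model case}

We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\diag(1,-1)$, and $e_{kl}$ for the matrix units. For $t>0$ we use the submultiplicative norm
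\[
|A|_t=|A_{11}|+|A_{22}|+t|A_{12}|+t^{-1}|A_{21}|.
\]
All powers are principal powers.

Let $\Re p$, $\Re q$ and $\Re(p+q)$ be greater than $-1$, and put $c=1+p+q$ and $X=-i\zeta$. With Kummer's functions $M$ and $U$ we define, for $\Im\zeta>0$,
\[
\Psi^{p,q}(\zeta)=e^{-X/2}\begin{pmatrix}
\frac{\Gamma(1+q)}{\Gamma(c)}M(1+q,c,X)&-\frac{\Gamma(1+q)}{\Gamma(p)}X^{p+q}U(1+q,c,X)\\[1ex]
\frac{\Gamma(1+p)}{\Gamma(c)}M(q,c,X)&X^{p+q}U(q,c,X)\end{pmatrix}.
\]
For $\Im\zeta<0$ we put $\Psi^{p,q}(\zeta)=\sigma_1\Psi^{q,p}(-\zeta)\sigma_3$. The columns of $\Psi=\Psi^{p,q}$ are denoted by $\Psi_1,\Psi_2$. All estimates in this section are locally uniform in $p,q$.

\begin{lemma}\label{l.model}\
\begin{itemize}
\item[(a)] $\Psi_1$ is entire, $\det\Psi=1$, and $\Psi_2(\zeta+i0)-\Psi_2(\zeta-i0)=X^p(-X)^q\,\Psi_1(\zeta)$ for real $\zeta\neq0$.
\item[(b)] If $\max(0,-\Re(p+q))<b<1$, then $\Psi=O(|\zeta|^{-b})$ for $|\zeta|\le1$. If $\Re(p+q)>0$, then $\Psi_2\to\Gamma(p+q)\,(-1/\Gamma(p),1/\Gamma(q))^T$ as $\zeta\to0$.
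\item[(c)] For $\Im\zeta>0$, $\Re\zeta\ne0$ and $|\zeta|\ge1$,
\[
\Psi=\Phi\begin{pmatrix}e^{X/2}X^{-p}&0\\ e^{-X/2}(-X)^{-q}&e^{-X/2}X^p\end{pmatrix},\qquad \Phi=I+O(|\zeta|^{-1}),\quad\Phi'=O(|\zeta|^{-2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $M(a,c,X)=e^XM(c-a,c,-X)$, the first column is given by the same formula in both half-planes. Let $\Psi_2^\pm$ be the expressions for $\Psi_2$ in the upper and lower half-plane, continued analytically to $\Re\zeta>0$ and to $\Re\zeta<0$. The connection formula \cite[13.2.41]{DL},
\[
\frac{M(a,c,X)}{\Gamma(c)}=\frac{e^{\mp\pi ia}}{\Gamma(c-a)}U(a,c,X)+\frac{e^{\pm\pi i(c-a)}}{\Gamma(a)}e^XU(c-a,c,e^{\pm\pi i}X),
\]
with $a=1+q$ and $a=q$ gives $\Psi_2^+-\Psi_2^-=X^p(-X)^q\Psi_1$. This is the jump relation. It also gives the factorization in (c), with
\[
\Phi=\begin{pmatrix}(-X)^pU(p,c,-X)&-\frac{\Gamma(1+q)}{\Gamma(p)}X^qU(1+q,c,X)\\[1ex]
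-\frac{\Gamma(1+p)}{\Gamma(q)}(-X)^pU(1+p,c,-X)&X^qU(q,c,X)\end{pmatrix}.
\]
The bounds on $\Phi$ follow from $U(a,c,X)=X^{-a}(1+O(1/X))$ for $|\arg X|\le5\pi/4$ and Cauchy's estimate. Part (b) is the behavior of $U$ at the origin \cite[\S13.2(iii)]{DL}. Finally, $\det\Psi$ has no jump, has a removable singularity at $0$, and tends to $1$ at infinity.
\end{proof}

Assume from now on that $|\Re(p-q)|\le1/2$, and let $\Im\zeta>0$. By (c), the projection $\Pi_\Psi=\Psi e_{11}\Psi^{-1}$ equals $\Phi(e_{11}+e^{-X}X^p(-X)^{-q}e_{21})\Phi^{-1}$. Hence
\begin{equation}\label{PiPsi}
|\Pi_\Psi-e_{11}|_t\le C(1+\Im\zeta)^{-1/2}\qquad\text{for }|\zeta|\ge1,\quad t=|\zeta|^{\Re(p-q)}.
\end{equation}
We define the following functions, the starred ones only for $p=q$:
\begin{align*}
\fm&=-[\Psi^{-1}\Psi']_{11},&\fs&=\fm-\frac i2-\frac p{\zeta+i},\\
\fm^*&=\fm+\frac{[\Psi^{-1}\sigma_1\Psi]_{11}-1}{2\zeta},&\fs^*&=\fm^*-\frac i2-\frac{p-1/2}{\zeta+i}.
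\end{align*}
By (c), $\fm=i/2+p/\zeta+O(|\zeta|^{-2}+e^{-\Im\zeta}|\zeta|^{-3/2})$ for $|\zeta|\ge1$. For $p=q$ we also have $\tr(\sigma_1\Pi_\Psi)=O(|\zeta|^{-1}+e^{-\Im\zeta})$ there, and $\sigma_1\Psi_1(\zeta)=\Psi_1(-\zeta)$. Together with (b) this shows that
\begin{equation}\label{sbound}
|\fs|,\ |\fs^*|\le\begin{cases}C|\zeta|^{-b},&|\zeta|\le1,\\ C|\zeta|^{-1}(1+\Im\zeta)^{-1},&|\zeta|\ge1.\end{cases}
\end{equation}

\begin{proposition}\label{p.const}
We have
\[
\int_0^{i\infty}\fs\,d\zeta=\frac{\partial}{\partial q}\log\frac{G(1+p)G(1+q)}{G(1+p+q)},\qquad
\int_0^{i\infty}\fs^*d\zeta=\frac{\Xi'}{\Xi}\Big(p-\frac12\Big).
\]
\end{proposition}

\begin{proof}
Let $D=\diag(\Gamma(1+q),\Gamma(1+p))/\Gamma(c)$. By the contiguous relations \cite[\S13.3]{DL}, the columns of $D^{-1}\Psi\diag(1,X^{-p-q})$ solve
\[
u_X=\mathcal Au,\qquad \mathcal A=\frac{\sigma_3}2+\frac{A_0}X,\qquad A_0=\begin{pmatrix}-p&p\\q&-q\end{pmatrix}.
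\]
Let $u$ be the first column of this matrix and $v$ the first row of its inverse. Then $v_X=-v\mathcal A$, $u(0)=(1,1)^T$ and $\fm\,d\zeta=-vu_X\,dX$. The operator $\cL=p\partial_p+q\partial_q$ satisfies $\cL A_0=A_0$. Therefore
\begin{equation}\label{HF}
(v\,\cL u)_X=\frac{vA_0u}X,\qquad (Xvu_X)_X=\frac{v\sigma_3u}2 .
\end{equation}
Adding these identities, we see that $v\,\cL u+Xvu_X$ is a primitive of $vu_X$. Both summands vanish at $X=0$, since $\cL u=O(X)$ and $v=O(X^{-b})$.

Put $\Upsilon(z)=z\Gamma'(1+z)/\Gamma(1+z)$. As $X\to+\infty$ we have
\[
u=\frac{\Gamma(c)}{\Gamma(1+q)}e^{X/2}X^{-p}\big((1,0)^T+O(1/X)\big),\qquad
v=\frac{\Gamma(1+q)}{\Gamma(c)}e^{-X/2}X^{p}\big((1,0)+O(1/X)\big).
\]
The error terms are holomorphic in $p,q$ and may be differentiated. Hence
\[
v\,\cL u=\Upsilon(p+q)-\Upsilon(q)-p\log X+o(1),\qquad Xvu_X=X/2-p+o(1),
\]
and so $\int_0^{i\infty}\fs\,d\zeta=p+\Upsilon(q)-\Upsilon(p+q)$. The first assertion follows because
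\[
\frac d{dz}\log G(1+z)=\Upsilon(z)-z-\frac12+\frac12\log2\pi .
\]

If $p=q\neq0$, then $A_0=p(\sigma_1-I)$, and \eqref{HF} gives $(\fm^*-\fm)\,d\zeta=d(v\,\cL u)/(2p)$. Thus $\int_0^{i\infty}(\fs^*-\fs)\,d\zeta=(\Upsilon(2p)-\Upsilon(p))/(2p)$. With $\mu=p-1/2$, the duplication formula for $\Gamma$ yields
\[
\int_0^{i\infty}\fs^*d\zeta=\mu+\tfrac12-\Upsilon(\mu)-2\mu\log2=\frac{\Xi'}{\Xi}(\mu).
\]
The case $p=0$ follows by continuity.
\end{proof}

\section{Proof of the main results}

\subsection{Preliminary facts}

We may assume that $s<1$ and $\tau\le2$. Throughout, $z=x+iy$ and
\[
\eps=\frac1{2R},\qquad\Sigma=\{x_{-n},\dots,x_n\},\qquad d(z)=\min(1,\dist(z,\Sigma)),\qquad w(x)=|x|^{2\nu+1}a(x).
\]
We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For vectors in $\C^2$ we write $[u,v]=u_1v_2-u_2v_1$.

Let $\mathcal Cg(z)=\frac1\pi\iint g(z')(z-z')^{-1}dA(z')$. For $\kappa>0$ this operator maps $L^1\cap L^{2+\kappa}$ boundedly into the continuous functions vanishing at infinity. Moreover, $\db\mathcal Cg=g$, and $\partial\mathcal Cg$ is the Beurling transform of $g$ \cite[Ch.~4]{AIM}. The Beurling transform is bounded on $L^2$ with any Muckenhoupt $A_2$ weight \cite{CF}. In particular,
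\begin{equation}\label{A2}
\|W\,\partial\mathcal Cg\|_{L^2}\le C\|Wg\|_{L^2}\qquad\text{if } W\asymp\prod_j\min(1,|z-x_j|)^{-t_j},\quad0\le t_j<1 .
\end{equation}

By the unitarity of the Hankel transform, the map
\[
g\mapsto F(z)=\int_0^Rg(t)\sqrt t\,z^{-\nu}J_\nu(tz)\,dt
\]
identifies $L^2[0,R]$ with a closed subspace $\cE$ of $L^2(\R_+,x^{2\nu+1}dx)$. Under this identification the bilinear form of $B_R(a)$ becomes $\int_0^\infty F_1F_2w\,dx$. The elements of $\cE$ are even entire functions, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{Fbound}
|F(z)|\le C\jp z^{-\nu-1/2}\jp y^{-1/2}e^{R|y|}.
\end{equation}
We need the following easy case of the Paley-Wiener theorem for the Hankel transform.

\begin{lemma}\label{l.PW}
An even entire function with $|F(z)|\le C\jp z^{-\nu-3/2}e^{R|y|}$ belongs to $\cE$.
\end{lemma}

\begin{proof}
The function lies in $L^2(\R_+,x^{2\nu+1}dx)$. For $t>R$, Jordan's lemma in the upper half-plane gives
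\[
\int_0^\infty F(x)x^{\nu+1}J_\nu(tx)\,dx=\frac12\int_{\R+i0}F(z)z^{\nu+1}H^{(1)}_\nu(tz)\,dz=0.\qedhere
\]
\end{proof}

Next we extend and factorize the symbol. Let $\chi_1$ be a smooth even function of integral $1$ supported in $[-1,1]$, and put
\[
V^e(z)=\chi(2|y|)\int V(x+ty)\chi_1(t)\,dt .
\]
This function is continuous, even in $z$, equal to $V$ on $\R$, and zero for $|y|\ge1$. It satisfies $|\nabla V^e|\le C|y|^{s-1}\jp x^{-\tau}$.

Since $\|V(\cdot+h)-V\|_{L^2}=O(|h|^s)$, we have $\int|t|^{2s'}|\hat V|^2dt<\infty$ for $0\le s'<s$, and $\hat V\in L^1$. In the upper half-plane $V_+$ is the Cauchy integral of $V$, so $V_+'=O(y^{s-1})$ and $V_+''=O(y^{s-2})$. For $y<0$ we put $V_+(z)=V^e(z)-V_+(-z)$. Then $V_+$ is $s$-H\"older on $\C$, vanishes at infinity, and satisfies $|\nabla V_+|\le C|y|^{s-1}$. Define
\[
f_+(z)=V_+(z)+\sum_j\lambda_{-j}\ell_+(z-x_j),\qquad w_+(z)=(-iz)^{\nu+1/2}e^{f_+(z)},\qquad w_-(z)=w_+(-z).
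\]
Then $w_+w_-=w$ on $\R\setminus\Sigma$. In the upper half-plane $w_+$ is holomorphic, and $\db\log w_-=\db V^e$ off the vertical lines through $\Sigma$. There we also have $f_+(z)=\int_0^\infty\hat f(t)e^{itz}dt$, with
\[
\hat f(t)=\hat V(t)-\frac{1-e^{-t}}t\sum_j\lambda_je^{itx_j},\qquad t>0.
\]
Insert this into \eqref{AR} and use $\int_0^\infty(1-e^{-t})e^{itz}dt/t=-\ell_+(z)$ and $\ell_+(i\eps)=\log\eps+O(\eps)$. This proves \eqref{explicit} for every $\delta<s-1/2$.

Let $u$ be holomorphic for $y>0$, continuous up to $\R\setminus\Sigma$, bounded near infinity, and $O(d^{-b})$ near $\Sigma$ for some $b<1$. For admissible $g$ we put
\[
\Lambda_g(u)=\frac1{2\pi i}\int_\R g(x)u(x+i0)\,dx .
\]
We also define
\[
\|u\|_*=\iint_{0<y<2}|u|\,\Theta\,dA,\qquad\Theta=y^{s-1}d^{-s}\jp x^{-\tau}.
\]

\begin{lemma}\label{l.Lambda}
Let $g$ be of the form \eqref{f}, with data $V_g$ and $\lambda_j(g)$ and exponents $s,\tau$. Then
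\begin{equation}\label{Lambda}
\Lambda_g(u)=\frac1\pi\iint_{y>0}u\,\db V_g^e\,dA+\sum_j\lambda_j(g)\int_{x_j}^{x_j+i}u(z)\,dz,
\end{equation}
and $|\Lambda_g(u)|\le C\|u\|_*$.
\end{lemma}

\begin{proof}
For $V_g$ use Stokes' theorem. The function $g-V_g$ is $O(|z|^{-2})$ at infinity and holomorphic for $y>0$ off the segments $[x_j,x_j+i]$. Contracting the contour onto these segments and using $\ell_-(z)=\int_0^i(z-z')^{-1}dz'$ gives \eqref{Lambda}. To estimate the line integrals, apply the mean value inequality on the discs with center $x_j+it$ and radius $t/2$. On these discs $\Theta\ge1/(Ct)$.
\end{proof}

\subsection{Invertibility of the operators $B_R(a)$}

Let $a$ be as in Theorem~\ref{t.main}. We call a matrix function $Y$ with columns $\phi,\psi$ a \emph{fundamental matrix} for $a$ if it has the following properties.
\begin{itemize}
\item[(Y1)] $\phi$ is entire, $\psi$ is holomorphic off $\R$, $\det Y=1$, and $\psi=O(d^{-b})$ near $\Sigma$ for some $b<1$.
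\item[(Y2)] $Y$ has continuous boundary values on $\R\setminus\Sigma$, and $Y(x+i0)=Y(x-i0)(I+w(x)e_{12})$.
\item[(Y3)] $Y(-z)=\sigma_1Y(z)\sigma_3$.
\item[(Y4)] $\phi=O(|z|^{-\nu-1/2}e^{R|y|})$ and $\psi=O(|z|^{\nu+1/2}e^{-R|y|})$ as $z\to\infty$.
\end{itemize}
With $Y$ we associate the functions
\begin{gather}
K(z,z')=\frac1{2\pi i}\sum_\pm\frac{[\phi(z'),\phi(\pm z)]}{\pm z-z'},\notag\\
m(z)=\Big[\psi(z),\ \phi'(z)+\frac{\phi(z)-\phi(-z)}{2z}\Big]=-[Y^{-1}Y']_{11}+\frac{[Y^{-1}\sigma_1Y]_{11}-1}{2z}.\label{m}
\end{gather}
By Lemma~\ref{l.PW}, $K(\cdot,z')\in\cE$. The function $m$ is odd by (Y3) and bounded near infinity by (Y4).

\begin{proposition}\label{p.diff}
Suppose that a fundamental matrix exists.
\begin{itemize}
\item[(a)] Let $F\in\cE$, and let $r$ be an even rational function that is bounded on $\R$. If $z'$ is not real and not a pole of $r$, then
\[
\int_0^\infty F(x)K(x,z')r(x)w(x)\,dx=\sum_{z\notin\R}\operatorname*{Res}_z\frac{F(z)r(z)[\phi(z'),\psi(z)]}{z-z'} .
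\]
\item[(b)] $B_R(a)$ is invertible, and $\frac d{dt}\log D_R(ae^{tg})|_{t=0}=\Lambda_g(m)$ for every admissible $g$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply the residue theorem in both half-planes and use (Y2). By \eqref{Fbound} and (Y4), the integrand is $O(|z|^{-1}\jp y^{-1/2})$ on large circles, so these do not contribute.

(b) For $r=1$, part (a) gives $\int_0^\infty FK(\cdot,z')w\,dx=F(z')$. By continuity this holds for all $z'$. Hence $B_R(a)$ is injective, and therefore invertible. It also follows that $B_R(a)^{-1}\varphi_x$ corresponds to the element $x^{\nu+1/2}K(\cdot,x)$ of $\cE$. The derivative in question is thus $\int_0^\infty g(x)w(x)K(x,x)\,dx$. By (Y2) and the oddness of $m$,
\[
2\pi i\,w(x)K(x,x)=m(x+i0)-m(x-i0)=m(x+i0)+m(-x+i0).\qedhere
\]
\end{proof}

\subsection{Construction of a fundamental matrix}\label{s.constr}

In this subsection and the next we assume, besides the hypotheses of Theorem~\ref{t.main}, that $|\Re\gamma_j|\le1/4$ for all $j$. We fix $0<\delta<s-1/2$ and let $R$ be large. All constants are independent of $R$, and they remain uniform when $f$ is replaced by $tf$, $0\le t\le1$. Put
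\[
p_j=\lambda_{-j},\quad q_j=\lambda_j\quad(j\ne0),\qquad p_0=q_0=\nu+\beta+\tfrac12 .
\]
These pairs satisfy the assumptions of Section~2, and we fix an exponent $b$ in Lemma~\ref{l.model}(b) that serves for all of them. We shall use the weights
\[
\varrho(z)=\prod_j\min(1,|z-x_j|)^{\Re(p_j-q_j)},\qquad \omega(z)=R^{-\delta}|y|^{s-1-\delta}\jp x^{-\tau}e^{-|y|}.
\]
Note that $\varrho(-z)=1/\varrho(z)$ and $\varrho^{\pm1}\le Cd^{-1/2}$. On bounded sets, $|y|^{s-1}(1+R|y|)^{-1/2}\le C\omega$.

We use three approximations to $Y$. Let $\theta(z)=\chi(2|y|/\dist(x,\Sigma))$, with $\theta=0$ for $x\in\Sigma$. The first approximation is
\[
P_\infty=\begin{pmatrix}e^{-iRz}/w_+&0\\ \theta e^{iRz}/w_-&e^{iRz}w_+\end{pmatrix},\qquad y>0,
\]
extended to $y<0$ by (Y3).

Choose $r_0<1/3$ so that the discs $|z-x_j|\le3r_0$ are disjoint. In the $j$th disc we write $\zeta=\zeta_j=2R(z-x_j)$ and $\Psi=\Psi^{p_j,q_j}(\zeta)$, and we define $h_\pm$ by
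\[
w_+=h_+\cdot(-i(z-x_j))^{p_j},\qquad w_-=h_-\cdot(i(z-x_j))^{q_j}.
\]
The functions $\log h_\pm$ are $s$-H\"older in the disc, with gradients $O(|y|^{s-1})$. The second approximation is
\[
P_j=\Delta\Psi\diag\Big(1,\frac1{\det\Delta}\Big),\qquad
\Delta=\diag\Big(\frac{e^{-iRx_j}(2R)^{p_j}}{h_+},\ \frac{e^{iRx_j}(2R)^{q_j}}{h_-}\Big).
\]

The third approximation is holomorphic off $\R$ and is used very close to $x_j$. With $\Delta_\circ=\Delta(x_j)$ we put, for $|\zeta|\le4$,
\begin{gather*}
P_j^\circ=\Delta_\circ\Psi\,(I+\fc\,e_{12})\diag\Big(1,\frac1{\det\Delta_\circ}\Big),\\
\fc(\zeta)=\frac1{2\pi i}\int_{-5}^5(-i\xi)^{p_j}(i\xi)^{q_j}\Big(\frac{\det\Delta_\circ}{\det\Delta(x_j+\eps\xi)}-1\Big)\frac{d\xi}{\xi-\zeta}.
\end{gather*}
The expression in large parentheses has $s$-H\"older norm $O(R^{-s})$ as a function of $\xi$. The standard estimates for Cauchy integrals with a power singularity \cite[Chs.~2 and 4]{Mu} give
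\begin{equation}\label{cbound}
|\fc|\le CR^{-s}|\zeta|^{-b}\quad(|\zeta|\le4),\qquad|\fc'|\le CR^{-s}|\Im\zeta|^{s-1}\quad(1\le|\zeta|\le4).
\end{equation}
If $\Re(p_j+q_j)>0$, then $\fc$ is continuous at $0$ and $\fc(0)=O(R^{-s})$.

Each of $P_\infty$, $P_j$, $P_j^\circ$ has determinant $1$ and satisfies (Y2) in its domain. For $P_j$ and $P_j^\circ$ this follows from Lemma~\ref{l.model}(a), the Plemelj formula, and the identity $w=(-i\zeta)^{p_j}(i\zeta)^{q_j}/\det\Delta$. The symmetry (Y3) interchanges $j$ and $-j$. We put $P=P_\infty$ outside the discs, and in the $j$th disc
\[
P=\chi_aP_j^\circ+(\chi_b-\chi_a)P_j+(1-\chi_b)P_\infty,\qquad\chi_a=\chi(|\zeta|/2),\quad\chi_b=\chi(|z-x_j|/r_0).
\]
Then $P$ is locally Lipschitz off $\R$ and satisfies (Y2) and (Y3). We let $P_*=P_j$ for $|z-x_j|\le2r_0$ and $P_*=P_\infty$ elsewhere, and we put $\Pi_*=P_*e_{11}P_*^{-1}$.

\begin{lemma}\label{l.P}
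If $y>0$ and $|\zeta_j|\ge1$ for all $j$, then $P=NP_*$, where
\[
|N-I|_\varrho\le CR^{-1/2},\qquad|\nabla N|_\varrho\le C\omega,\qquad|\Pi_*-e_{11}|_\varrho\le C(1+Ry)^{-1/2}.
\]
The function $Q=-(\db P)P^{-1}$ vanishes for $|\zeta_j|<2$ and satisfies $|Q|_\varrho\le C\omega$ almost everywhere in $\C$.
\end{lemma}

\begin{proof}
In the $j$th disc, $|\Delta A\Delta^{-1}|_\varrho\asymp|A|_t$ with $t=|\zeta|^{\Re(p_j-q_j)}$. For $P_*=P_j$ we have $\Pi_*=\Delta\Pi_\Psi\Delta^{-1}$, so the bound on $\Pi_*$ is \eqref{PiPsi}. For $P_*=P_\infty$ we have $\Pi_*=e_{11}+\theta e^{2iRz}(w_+/w_-)e_{21}$. Outside the discs of radius $r_0$, the ratio $w_+/w_-$ is bounded on the support of $\theta$, and $y\ge\jp z/C$ wherever $\theta\ne1$. This proves the bound on $\Pi_*$.

We have $N=I$ except on two annuli about each $x_j$. On the annulus $1\le|\zeta|\le4$ we have $N=I+\chi_a(P_j^\circ P_j^{-1}-I)$, where
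\[
P_j^\circ P_j^{-1}=\Delta_\circ\Psi(I+\fc\,e_{12})\diag\Big(1,\frac{\det\Delta}{\det\Delta_\circ}\Big)\Psi^{-1}\Delta^{-1}.
\]
Here $\Psi^{\pm1}$ and $\Psi'$ are bounded. The functions $\fc$ and $\Delta_\circ^{-1}\Delta-I$ are $O(R^{-s})$, and their gradients with respect to $z$ are $O(y^{s-1})$. Since $Ry\le2$, the bounds on $N$ follow.

On the annulus $r_0\le|z-x_j|\le2r_0$ we have $N=I+(1-\chi_b)(P_\infty P_j^{-1}-I)$. By Lemma~\ref{l.model}(c),
\[
P_\infty P_j^{-1}=\Big(I-(1-\theta)e^{2iRz}\frac{w_+}{w_-}e_{21}\Big)\Delta\Phi^{-1}\Delta^{-1}\qquad(x\ne x_j).
\]
The first factor differs from $I$ by an exponentially small term, and so does its gradient from $0$. The second is $I+O(R^{-1/2})$ and has gradient $O(R^{-1/2}y^{s-1})$. This gives the bounds on $N$ again.

Finally, for $y>0$ a direct computation gives
\[
(\db P_j)P_j^{-1}=\db V^e\,(e_{11}-\Pi_*),\qquad
(\db P_\infty)P_\infty^{-1}=e^{2iRz}\frac{w_+}{w_-}\big(\db\theta-\theta\,\db V^e\big)e_{21}.
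\]
Both are $O(\omega)$ in the norm $|\cdot|_\varrho$ where they are used. Hence so is $Q$. The lower half-plane is covered by the symmetry $Q(-z)=-\sigma_1Q(z)\sigma_1$.
\end{proof}

\begin{proposition}\label{p.Y}
For large $R$ there is a fundamental matrix $Y=EP$, where $E$ is continuous on $\C$, holomorphic for $|\zeta_j|<2$, and $E=I+O(R^{-\delta})$ uniformly. Let $E_1,E_2$ be the columns of $E$ and put
\[
Z=(1+\varrho^{-1})|\partial E_1|+(1+\varrho)|\partial E_2|.
\]
Then $\|d^{-\kappa}Z\|_{L^2}\le CR^{-\delta}$ for $0<\kappa<s-\delta-1/2$.
\end{proposition}

\begin{proof}
We have $|Q|\le Cd^{-1/2}\omega$. Since $s-\delta>1/2$, the norm of $Q$ in $L^1\cap L^{2+\kappa'}$ is $O(R^{-\delta})$ for small $\kappa'>0$. Hence $E=I+\mathcal C(EQ)$ has a unique bounded solution, given by a Neumann series. It is continuous, tends to $I$ at infinity, and equals $I+O(R^{-\delta})$. By uniqueness, $E(-z)=\sigma_1E(z)\sigma_1$.

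From $\db E=EQ$ we get $\db(EP)=0$ off $\R$, so $Y$ is holomorphic there. It inherits from $P$ the properties (Y2)--(Y4), the bound near $\Sigma$, and the continuity of the first column. Thus $\phi$ is entire. The function $\det Y$ has no jump, has removable singularities on $\Sigma$, and tends to $1$. So it equals $1$.

By Lemma~\ref{l.P}, the first column of $EQ$ is $O((1+\varrho)\omega)$ and the second is $O((1+\varrho^{-1})\omega)$. Apply \eqref{A2} to these columns with $W=d^{-\kappa}(1+\varrho^{-1})$ and $W=d^{-\kappa}(1+\varrho)$, respectively. Since $(1+\varrho)(1+\varrho^{-1})\le Cd^{-1/2}$, we obtain
\[
\|d^{-\kappa}Z\|_{L^2}\le C\|d^{-\kappa-1/2}\omega\|_{L^2}\le CR^{-\delta}.\qedhere
\]
\end{proof}

\subsection{The determinants in the case of small jumps}

For $j\ne0$ let $\fm_j,\fs_j$ be the functions $\fm,\fs$ with parameters $p_j,q_j$, and let $\mu_j=p_j$. For $j=0$ let $\fm_0=\fm^*$, $\fs_0=\fs^*$ and $\mu_0=p_0-1/2$. For $y>0$ put
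\[
m_\infty=\frac{w_+'}{w_+}-\frac1{2z}=\frac\nu z+f_+'=m_{\rm reg}+\sum_j\frac{\mu_j}{z-x_j},\qquad m_{\rm reg}=V_+'-\sum_j\frac{\lambda_{-j}}{z-x_j+i}.
\]
We shall compare $m$ with the holomorphic function
\begin{align}
\mas(z)&=iR+m_\infty(z+i\eps)+\sum_j2R\,\fs_j(\zeta_j)\label{mas1}\\
&=iR+m_{\rm reg}(z+i\eps)+\sum_j\big(2R\,\fm_j(\zeta_j)-iR\big).\label{mas2}
\end{align}

\begin{proposition}\label{p.m}
We have $\|m-\mas\|_*\le CR^{-\delta}\log R$.
\end{proposition}

\begin{proof}
Let $0<y<2$. We first consider the region where $|\zeta_j|\ge1$ for all $j$. There we write $\approx$ for equality up to a term of order
\[
Z+R^{-\delta}d^{-1}+R^{-\delta}d^{-1/2}y^{s-1-\delta}.
\]
The integral of this expression against $\Theta$ over the region is $O(R^{-\delta}\log R)$. For $Z$ this follows from Proposition~\ref{p.Y} and $d^\kappa\Theta\in L^2$. The second term gives the logarithm, and the third is integrable because $s-\delta>1/2$. So it suffices to show that $m\approx\mas$.

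We have $m_{\rm reg}(z+i\eps)-m_{\rm reg}(z)=O(y^{s-1}(1+Ry)^{-1})$. By \eqref{sbound}, for $|z-x_k|\ge r_0$,
\[
2R\,\fm_k(\zeta_k)-iR=\frac{\mu_k}{z-x_k}+O\big((1+Ry)^{-1}\big).
\]
Hence \eqref{mas2} gives
\begin{equation}\label{target}
\mas\approx\begin{cases}iR+m_\infty,&P_*=P_\infty,\\ 2R\,\fm_j(\zeta_j)+m_\infty-\mu_j/(z-x_j),&P_*=P_j.\end{cases}
\end{equation}

We now examine the two terms on the right of \eqref{m}. From $Y=ENP_*$ we get
\[
[Y^{-1}Y']_{11}=[P_*^{-1}\partial P_*]_{11}+\tr\big(N^{-1}\partial N\,\Pi_*\big)+\tr\big(E^{-1}\partial E\;N\Pi_*N^{-1}\big).
\]
The first trace is $O(\omega)$. The first row of $N\Pi_*N^{-1}$ is $O(1+\varrho^{-1})$ and its second row is $O(1+\varrho)$, so the second trace is $O(Z)$. Furthermore, $-[P_\infty^{-1}\partial P_\infty]_{11}=iR+w_+'/w_+$. By \eqref{PiPsi},
\[
-[P_j^{-1}\partial P_j]_{11}=2R\,\fm(\zeta)-\tr\big(\Delta^{-1}\partial\Delta\,\Pi_\Psi\big)\approx2R\,\fm(\zeta)+\frac{h_+'}{h_+}=2R\,\fm(\zeta)+\frac{w_+'}{w_+}-\frac{p_j}{z-x_j}.
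\]

For the second term in \eqref{m} we use
\[
[Y^{-1}\sigma_1Y]_{11}=\tr\big(\sigma_1EN\Pi_*N^{-1}E^{-1}\big)=\tr(\sigma_1\Pi_*)+O(R^{-\delta}d^{-1/2}).
\]
If $|z|>2r_0$, then $\tr(\sigma_1\Pi_*)=O(d^{-1/2}(Ry)^{-\delta})$, and the second term in \eqref{m} is $\approx-1/(2z)$. If $|z|\le2r_0$, then $\varrho\asymp1$ and the error in the last display is $O(R^{-\delta})$. Moreover, $\Delta_{11}/\Delta_{22}=h_+(-z)/h_+(z)=1+O(|z|^s)$. Hence
\[
\tr(\sigma_1\Pi_*)=\tr(\sigma_1\Pi_\Psi)+O(|z|^s(Ry)^{-\delta}),
\]
and the second term in \eqref{m} is $\approx2R(\fm^*-\fm)(\zeta)$. In each case the sum of the two terms agrees with \eqref{target}.

It remains to consider the discs $|\zeta|=|\zeta_j|\le1$. There $\phi=E\Delta_\circ\Psi_1$, and the first row of $Y^{-1}$ is $(1,-\fc)\Psi^{-1}\Delta_\circ^{-1}E^{-1}$. Since $E'$ is holomorphic for $|\zeta|<2$, it is bounded on $|\zeta|\le1$ by $CR$ times its $L^2(dA)$ norm on the annulus $1\le|\zeta|\le2$. On this annulus $\varrho\asymp R^{-\Re(p_j-q_j)}$. Applying the bound to each column and using Proposition~\ref{p.Y}, we obtain
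\begin{equation}\label{inner}
\Delta_\circ^{-1}E^{-1}E'\Delta_\circ=O(R^{1-\delta}),\qquad|\zeta|\le1 .
\end{equation}
The vector $\Delta_\circ^{-1}E^{-1}(\phi(z)-\phi(-z))/(2z)$ is $O(R^{1/2})$ if $j\ne0$, because $\phi(-z)=\sigma_1\phi(z)$. If $j=0$, then $\Delta_\circ$ is scalar, and this vector equals
\[
2R\,\frac{\Psi_1(\zeta)-\Psi_1(-\zeta)}{2\zeta}+O(R^{1-\delta}).
\]
With \eqref{cbound} and Lemma~\ref{l.model}(b), the first formula in \eqref{m} now gives $m=2R\,\fm_j+O(R^{1-\delta}|\zeta|^{-b})$. By \eqref{mas2}, $\mas=2R\,\fm_j+O(R^{1-s})$. As the integral of $\Theta|\zeta|^{-b}$ over the disc is $O(1/R)$, the proof is complete.
\end{proof}

\begin{proposition}\label{p.as}
For $g$ as in Lemma~\ref{l.Lambda},
\[
\Lambda_g(\mas)=\frac d{dt}\log A_R(f+tg)\Big|_{t=0}+O(R^{-\delta}).
\]
\end{proposition}

\begin{proof}
We use \eqref{mas1}. Since $m_\infty(z)=i\int_0^\infty(\xi\hat f(\xi)-\nu)e^{i\xi z}d\xi$ and $\hat g$ is even,
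\[
\Lambda_g\big(iR+m_\infty(\cdot+i\eps)\big)=R\hat g(0)+\int_0^\infty\big(\xi\hat f(\xi)-\nu\big)\hat g(\xi)e^{-\eps\xi}d\xi .
\]
This is the derivative of the exponent in \eqref{AR}.

Next apply \eqref{Lambda} to $u=2R\,\fs_j(\zeta_j)$. By \eqref{sbound}, $u=O(R|\zeta_j|^{-b})$ for $|\zeta_j|\le1$, and $u=O(|z-x_j|^{-1}(Ry)^{-\delta})$ elsewhere. So the area integral and the integrals over $[x_k,x_k+i]$ with $k\ne j$ are $O(R^{-\delta})$. The remaining term is
\[
\lambda_j(g)\int_0^{2Ri}\fs_j\,d\zeta=\lambda_j(g)\int_0^{i\infty}\fs_j\,d\zeta+O(1/R).
\]
By Proposition~\ref{p.const}, the sum of these main terms over $j$ is the derivative of $\log\mathcal B(f+tg)$ at $t=0$.
\end{proof}

\begin{theorem}\label{t.small}
If all $|\Re\gamma_j|\le1/4$, then $D_R(a)=A_R(f)(1+O(R^{-\delta}))$ for every $\delta<s-1/2$.
\end{theorem}

\begin{proof}
For large $R$, each symbol $e^{tf}$ with $0\le t\le1$ has a fundamental matrix. By Lemma~\ref{l.Lambda} and Propositions \ref{p.diff}, \ref{p.m} and \ref{p.as}, uniformly in $t$,
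\[
\frac d{dt}\log D_R(e^{tf})=\frac d{dt}\log A_R(tf)+O(R^{-\delta}\log R).
\]
Integrate over $[0,1]$ and use $D_R(1)=A_R(0)=1$. The logarithm is absorbed because $\delta<s-1/2$ is arbitrary.
\end{proof}

\subsection{Relation between determinants with large and small jumps}

Dividing a symbol by $x^2-x_k^2$ lowers $\alpha_k$ by $1/2$ and shifts $\gamma_k$ by $1/2$. The next result describes the effect on the determinant. It is a continuous version of the Christoffel-Uvarov formula for orthogonal polynomials \cite{Uv}. We put $\eta_k=ik$.

\begin{proposition}\label{p.Uv}
Let $a$ be as in Section~\ref{s.constr}, and let $Y$ be the fundamental matrix constructed there. Let $J\subset\{1,\dots,n\}$, suppose that $\Re\alpha_k>0$ for $k\in J$, and put $r(x)=\prod_{k\in J}(x^2-\eta_k^2)/(x^2-x_k^2)$. Then
\begin{equation}\label{Uv}
\frac{D_R(ar)}{D_R(a)}=\det\Big[\sum_{\xi=\pm x_k}\frac{[\phi(\eta_l),\psi(\xi)]}{2\xi(\xi-\eta_l)}\Big]_{l,k\in J}\Big/\det\Big[\frac1{x_k^2-\eta_l^2}\Big]_{l,k\in J}.
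\end{equation}
\end{proposition}

\begin{proof}
First replace $x_k$ by $z_k=x_k+i\kappa$, $\kappa>0$, in $r$ and in \eqref{Uv}. Write $r(z)=1+\sum_kr_k/(z^2-z_k^2)$, and consider $T=B_R(a)^{-1}B_R(ar)$ on $\cE$. We have $(TF)(z')=\int_0^\infty FK(\cdot,z')rw\,dx$, so Proposition~\ref{p.diff}(a) gives
\[
(TF)(z')=r(z')F(z')+\sum_{k}r_kF(z_k)\sum_{\xi=\pm z_k}\frac{[\phi(z'),\psi(\xi)]}{2\xi(\xi-z')}.
\]
Let $F_0(z)=z^{-\nu}J_\nu(Rz)$, whose zeros $\pm\rho_1,\pm\rho_2,\dots$ are real. By Lemma~\ref{l.PW} and \eqref{Fbound}, the formula
\[
(T_0F)(z')=r(z')F(z')+\sum_kr_kF(z_k)\frac{F_0(z')}{F_0(z_k)(z_k^2-z'^2)}
\]
defines a map of $\cE$ into itself, and $(T_0F)(\rho_i)=r(\rho_i)F(\rho_i)$. Up to normalization, the values $F(\rho_i)$ are the coefficients in the orthogonal Fourier-Bessel basis $\{\varphi_{\rho_i}\}$. Hence $T_0$ is diagonal and invertible, and the product formula for $F_0$ gives
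\[
\det T_0=\prod_ir(\rho_i)=\prod_k\frac{F_0(\eta_k)}{F_0(z_k)} .
\]

The operator $T_0^{-1}T$ is the identity on the kernel of the surjective map $F\mapsto(F(z_k))_{k\in J}$. Its determinant is therefore that of the induced map on $\C^J$. Since $r(\eta_l)=0$, both $(TF)(\eta_l)$ and $(T_0F)(\eta_l)$ are linear combinations of the values $F(z_k)$. If $L$ and $L_0$ are the matrices of these combinations, then the induced map is $L_0^{-1}L$. Thus $\det T=\det T_0\det L/\det L_0$. The factors $r_k$ and $F_0$ cancel, and we obtain \eqref{Uv} with $z_k$ in place of $x_k$.

Now let $\kappa\to0$. Since $\Re\alpha_k>0$, the function $\psi$ is continuous at $\pm x_k$. Since $|x^2-z_k^2|\ge|x^2-x_k^2|$, the operators $B_R(ar)$ converge in trace norm by dominated convergence.
\end{proof}

\subsection{Proof of the main results and remarks}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $f^0\in\cM$, and let $J$ be the set of $k$ for which its parameter satisfies $|\Re\gamma_k|>1/4$. If $J$ is empty, Theorem~\ref{t.small} applies. Otherwise, for each choice $\xi=(\xi_k)_{k\in J}$ with $\xi_k=\pm x_k$, put
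\[
g_\xi(x)=\sum_{k\in J}\Big(\log\frac{x+\eta_k}{x+\xi_k+i0}+\log\frac{x-\eta_k}{x-\xi_k-i0}\Big),
\]
with the branches that vanish at infinity. This is an admissible logarithm of the function $r$ in Proposition~\ref{p.Uv}. Its coefficient $\lambda_j$ is $-1$ if $x_j$ is one of the $\xi_k$, and $0$ otherwise. Its Fourier transform is
\[
\hat g_\xi(t)=\sum_{k\in J}\frac{e^{it\xi_k}-e^{it\eta_k}}t,\qquad t>0 .
\]
Let $\xi^0_k=x_k\operatorname{sgn}\Re\gamma_k$, and put $\tilde f=f^0-g_{\xi^0}$ and $\tilde a=e^{\tilde f}$. The parameters of $\tilde f$ satisfy $|\Re\tilde\gamma_j|\le1/4$ for all $j$ and $\Re\tilde\alpha_k>0$ for $k\in J$. The functions $\tilde f+g_\xi$ are logarithms of $a=\tilde ar$, and they include all elements of $\cM$.

We apply Proposition~\ref{p.Uv} to $\tilde a$. In the rest of the proof $Y$ and $w_+$ refer to $\tilde a$, and $p,q,h_+$ are the local data of $\tilde a$ at the point $\xi_k$ in question. By Proposition~\ref{p.Y}, Lemma~\ref{l.model}(b) and the bound on $\fc(0)$,
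\begin{align*}
\phi(\eta_l)&=\frac{e^{-iR\eta_l}}{w_+(\eta_l)}\big((1,0)^T+O(R^{-\delta})\big),\\
[\phi(\eta_l),\psi(\xi_k)]&=\frac{e^{-iR\eta_l}}{w_+(\eta_l)}\Big(e^{iR\xi_k}h_+(\xi_k)(2R)^{-p}\frac{\Gamma(p+q)}{\Gamma(q)}+O\big(R^{-\delta-\min(\Re p,\Re q)}\big)\Big).
\end{align*}
Expand the numerator in \eqref{Uv} by multilinearity in the columns, and use Cauchy's determinant formula. The main terms give $\sum_\xi T_\xi$, where
\[
T_\xi=\mathcal Q_\xi\prod_{k\in J}\frac{e^{iR(\xi_k-\eta_k)}h_+(\xi_k)(2R)^{-p}}{2\xi_k\,w_+(\eta_k)}\,\frac{\Gamma(p+q)}{\Gamma(q)},\qquad
\mathcal Q_\xi=\frac{\prod_{k,l}(\xi_k+\eta_l)}{\prod_{k<l}(\xi_k+\xi_l)(\eta_k+\eta_l)} .
\]
At $\xi_k^0$ we have $\Re p\le\Re q$, and hence $\Re q>0$. So $T_{\xi^0}$ is nonzero and of maximal order, and
\begin{equation}\label{sumT}
D_R(a)=D_R(\tilde a)\Big(\sum_\xi T_\xi+O(R^{-\delta}|T_{\xi^0}|)\Big).
\end{equation}

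We claim that $A_R(\tilde f+g_\xi)=A_R(\tilde f)\,T_\xi\,(1+O(R^{-s}))$. Indeed, by \eqref{AR} the quotient $A_R(\tilde f+g_\xi)/A_R(\tilde f)$ is a product of four factors. Since $q$ is lowered by $1$ at each $\xi_k$, the Barnes functions give $\prod_k\Gamma(p+q)/\Gamma(q)$. Next, $e^{R\hat g_\xi(0)}=\prod_ke^{iR(\xi_k-\eta_k)}$. By Frullani's integral, the parts of the integral in \eqref{AR} that are linear and quadratic in $\hat g_\xi$ give, up to factors $1+O(R^{-s})$,
\[
\prod_k\frac{h_+(\xi_k)(2R)^{-p}}{w_+(\eta_k)}\,\frac{(-i\eta_k)^{1/2}}{(-i\xi_k)^{1/2}}
\qquad\text{and}\qquad
\mathcal Q_\xi\prod_k\frac{-i}{2(-i\xi_k)^{1/2}(-i\eta_k)^{1/2}} .
\]
For the first of these we used $w_+(\xi_k+i\eps)=h_+(\xi_k)\eps^p(1+O(R^{-s}))$. The product of the four factors is $T_\xi$, which proves the claim.

By \eqref{sumT} and Theorem~\ref{t.small},
\[
D_R(a)=\sum_\xi A_R(\tilde f+g_\xi)+O\big(R^{-\delta}|A_R(f^0)|\big).
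\]
All logarithms of $a$ have the same $\Re\hat f(0)$, and those outside $\cM$ have a smaller $\Re\Omega$. By \eqref{explicit} they can be absorbed into the error term after decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cont}]
Put $\mu=\nu+\beta$. Near $x=0$, the rank one operator $a(x)\varphi_x\otimes\varphi_x$ is $x^{2\mu+1}$ times an even holomorphic function of $x$ with values in the trace class. Termwise integration of its power series continues $B_R(a)-I$, and hence $D_R(a)$, to $\mu\ne-1,-2,\dots$.

Suppose first that all $|\Re\gamma_j|\le1/4$. Let $\beta$ range over a bounded domain $\mathcal U$ containing $0$, on whose closure $\mu\ne-1,-\frac32,-2,\dots$. We modify the construction of Section~\ref{s.constr} in two ways. We replace $V^e$ by $\chi(|z|/r_1)V+(1-\chi(|z|/r_1))V^e$ with a small $r_1$, and we take $3r_0<r_1$. Then $h_\pm$ are holomorphic in the disc about $0$, and $P_0$ is holomorphic off $\R$. This allows us to take $P_0^\circ=P_0$.

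The matrix $\Psi^{p_0,p_0}$ is holomorphic in $\beta\in\mathcal U$. Parts (a) and (c) of Lemma~\ref{l.model} remain true, and so do the estimates of Section~2 for $|\zeta|\ge1$. Lemma~\ref{l.P} and the construction of $E$ use nothing else at the origin. So for large $R$ we obtain $E$, $Y$ and $m$, which are holomorphic in $\beta\in\mathcal U$ and satisfy the estimates of Proposition~\ref{p.Y} uniformly. For $\beta$ near $0$, $Y$ is a fundamental matrix. Proposition~\ref{p.diff} and \eqref{Lambda} with $g=\ell_++\ell_-$ then give
\begin{equation}\label{ode}
\partial_\beta D_R(a)=D_R(a)\int_0^im(z)\,dz .
\end{equation}

We continue the integral to $\mathcal U$. For $|\zeta_0|\le1$ we have $\phi=E\Delta\Psi_1$, where $E\Delta$ is holomorphic. As in \eqref{inner}, it follows that
\[
m-2R\,\fm_0=(1,0)\Psi^{-1}H,
\]
where the vector function $H$ is holomorphic and $O(R^{1-\delta})$ on $|\zeta_0|\le1$. The function $\fm_0$ itself has the form $(1,0)\Psi^{-1}H$ with an entire $H$. If $2p_0\notin\Z$, the entries of the first row of $\Psi^{-1}$ have the form $g_1(X)+X^{2p_0}g_2(X)$ with entire $g_1,g_2$. For $g$ holomorphic on the closed unit disc, the identity
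\[
\int_0^1X^{2p_0}g(X)\,dX=\frac1{e^{4\pi ip_0}-1}\int_{|X|=1,\ 0<\arg X<2\pi}X^{2p_0}g(X)\,dX
\]
provides the continuation of the left side in $p_0$. Hence the functional $H\mapsto\int_0^i(1,0)\Psi^{-1}H\,d\zeta$ continues holomorphically to $\mathcal U$ and is bounded by $C\sup_{|\zeta|\le1}|H|$. With this meaning of the integrals, \eqref{ode} and the second formula of Proposition~\ref{p.const} hold throughout $\mathcal U$ by the identity theorem. Moreover,
\[
\int_0^{i\eps}(m-\mas)\,dz=O(R^{-\delta}).
\]
The integral over $[i\eps,i]$ is estimated as in Lemma~\ref{l.Lambda} and Proposition~\ref{p.m}. This involves only the region $|\zeta_0|\ge1/2$, where nothing has changed. The computation in Proposition~\ref{p.as} also remains valid. We conclude that
\[
\int_0^im\,dz=\partial_\beta\log A_R(f)+O(R^{-\delta}\log R)
\]
on $\mathcal U$. Integrating \eqref{ode} from $\beta=0$, we obtain Theorem~\ref{t.small} locally uniformly on $\mathcal U$.

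For general $\gamma_j$, we note that \eqref{Uv} for $\tilde a$ is an identity between holomorphic functions of $\beta$, so it persists on $\mathcal U$. The proof of Theorem~\ref{t.main} then applies unchanged.

Only the points $\mu=-\frac32,-\frac52,\dots$ remain. Fix $f^0\in\cM$. The function
\[
\Big(D_R(a)-\sum_{f\in\cM}A_R(f)\Big)\Big/A_R(f^0)
\]
is holomorphic in $\beta$ on the closed disc of radius $1/4$ about such a point, and it is $O(R^{-\delta})$ on the boundary circle. The maximum principle completes the proof.
\end{proof}

We conclude with three remarks. First, the range in Theorem~\ref{t.cont} can be illustrated by $v_{-1}(x)=1+x^{-2}$, which is covered by neither case of \cite{BE2}. For $\nu=1/2$ the operator $B_R(v_{-1})-I$ has the kernel $\min(t,t')$, and $D_R=\cosh R$. For $\nu=-1/2$ the continued operator has the kernel $-\max(t,t')$, and $D_R=\cosh R-R\sinh R$. Formula \eqref{pure} gives $e^R/2$ and $-Re^R/2$, as it should.

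Second, the sum in \eqref{main} is needed already for the symbol that equals $-1$ on $(-1,1)$ and $1$ elsewhere. Here $\cM$ consists of $\pm\pi i$ times the indicator function of $(-1,1)$, and
\[
D_R(a)=2\,G(1/2)G(3/2)\,(4R)^{-1/4}\big(\cos(R-\pi\nu/2)+O(R^{-\delta})\big).
\]

Third, for even $a$ with $a-1\in L^1(\R)$, the determinant $\det W_{2R}(a)$ is the product of the determinants $D_R(a)$ for $\nu=-1/2$ and $\nu=1/2$. Theorem~\ref{t.main} therefore also gives the asymptotics of Wiener-Hopf determinants with even Fisher-Hartwig symbols. This includes H\"older continuous regular factors and the case $\Re\gamma_j=\pm1/2$, which are not covered in \cite{Ko}.

\end{document}
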